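# Sharp well-posedness and a density blow-up criterion for the modified Euler–Poisson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tığlay proved that the modified Euler–Poisson equation on $\mathbb T^m$ is locally well-posed in $H^{s-1}\times H^s$ for $s>m/2+1$. We show that it is well-posed in $B^{s-1}_{p,q}\times B^s_{p,q}$, $q<\infty$, if and only if $B^s_{p,q}\subset C^1$. The endpoint $B^0_{\infty,1}\times B^1_{\infty,1}$ is included. For $1\le s\le m/2+1$, generic data in $H^{s-1}\times H^s$ have no solution in that space on any time interval. We also characterize the lifespan. In every dimension, and with no assumption on the vorticity, a solution with Hölder data and no vacuum continues as long as $\int_0^t\|n\|_{L^\infty}$ is finite.

## 1. Introduction

On $\mathbb T^m=(\mathbb R/2\pi\mathbb Z)^m$, $m\ge1$, consider
$$
\partial_tn+\operatorname{div}(nv)=0,\qquad \partial_tv+(v\cdot\nabla)v=\mathcal Kn,\qquad \mathcal K=-\nabla(1-\Delta)^{-1}. \tag{mEP}
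$$
We write $U=(n,v)$ and $\mathcal B^s_{p,q}=B^{s-1}_{p,q}\times B^s_{p,q}$. In particular $\mathcal B^s_{2,2}=H^{s-1}\times H^s$.

### Previous results

Tığlay [15, Theorem 1] proved local existence, uniqueness and continuous dependence in $H^{s-1}\times H^s$ for $s>m/2+1$. For $m=1$, Wei [16] proved local well-posedness and showed that a finite lifespan implies wave breaking. For the ion Euler–Poisson system, from which (mEP) is derived, continuity properties of the solution map were studied in [10, 11]. Small irrotational solutions of that system on $\mathbb R^3$ are global [8].

The standard continuation criterion for multidimensional pressureless Euler–Poisson systems is $\int_0^T\|\nabla v\|_\infty\,dt<\infty$; see [14, Theorem 3.1]. Blow-up of the density at breakdown has been analysed for one-dimensional and radial flows, where one can use ODEs along characteristics [1, 7, 14].

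Norm inflation in critical spaces is known for the Burgers and Camassa–Holm equations [13, 9]. Recently Chen, Luo, Yang and Yin [6] proved well-posedness in $B^1_{\infty,1}$ and critical norm inflation for a scalar radiating gas model. Norm inflation alone leaves open whether every datum has a solution.

### Results

Set $Y=\mathcal B^1_{\infty,1}\subset C^0\times C^1$ and $W=H^{-1}\times L^2$. The embedding $\mathcal B^s_{p,q}\subset Y$ holds exactly when
$$
s>1+\frac mp,\qquad\text{or}\qquad s=1+\frac mp\ \text{ and }\ q=1. \tag{C}
$$
A *Lipschitz pair* on $[0,T]$ is an element of $L^\infty(0,T;L^\infty\times W^{1,\infty})\cap C([0,T];W)$. In the theorems, $1\le p\le\infty$ and $1\le q<\infty$.

**Theorem 1 (well-posedness).** Every $U_0\in Y$ has a maximal solution $U\in C([0,T^*);Y)$, unique among Lipschitz pairs, with $T^*\ge c_m/(1+\|U_0\|_Y)$. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla v\|_\infty\,dt=\infty$.

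Let $s\ge1$ and $\mathcal E=Y\cap\mathcal B^s_{p,q}$. If $U_0\in\mathcal E$, then $U\in C([0,T^*);\mathcal E)$. If $U_0^k\to U_0$ in $\mathcal E$ and $T<T^*$, then for large $k$ the solutions $U^k$ exist on $[0,T]$, and $U^k\to U$ in $C([0,T];\mathcal E)$.

**Theorem 2 (the density controls the lifespan).** Let $U_0\in C^\beta\times C^{1,\beta}$ for some $\beta\in(0,1)$, and suppose that $n_0$ has no zero. If $T^*<\infty$, then
$$
\int_0^{T^*}\|n(t)\|_{L^\infty}\,dt=\infty .
$$

The regularity assumption holds for all the data covered by [15]. Some assumption on $n_0$ is needed, since $n_0\equiv0$ gives the Burgers equation. The power $1$ of $\|n\|_{L^\infty}$ cannot be lowered, and the criterion extends to the ion system; see the end of Section 3.

**Theorem 3 (generic non-existence).** Suppose that (C) fails, and that either $s>1$ or $(s,p,q)=(1,2,2)$. There is a dense $G_\delta$ set $\mathcal G\subset B^s_{p,q}(\mathbb T^m;\mathbb R^m)$ such that for every $v_0\in\mathcal G$, every $n_0$ and every $T>0$, (mEP) has no solution in $L^\infty(0,T;\mathcal B^s_{p,q})$ with data $(n_0,v_0)$.

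Here "solution" means a distributional solution for which $(v\cdot\nabla)v$ is integrable. Integrability is automatic when $p\ge2$. No uniqueness, entropy or energy condition is imposed.

**Theorem 4 (norm inflation).** Let $s\in\mathbb R$ and suppose that (C) fails. For every $\eta>0$ there are $t\in(0,\eta)$ and a smooth solution on $[0,t]$ with $\|U(0)\|_{\mathcal B^s_{p,q}}<\eta$ and $\|U(t)\|_{\mathcal B^s_{p,q}}>1/\eta$.

Thus **(mEP) is locally well-posed in $\mathcal B^s_{p,q}$ if and only if (C) holds.** In the Sobolev scale with $s\ge 1$, even existence holds for all data if and only if $s>m/2+1$.

To my knowledge, Theorems 2 and 3, the critical cases of Theorem 1 in general dimension, and the resulting classification are new. Theorems 2 and 3 are the main contributions. The proof of Theorem 1 uses standard Littlewood–Paley methods [2] and slowly growing frequency weights as in [12]. Theorem 2 is a criterion of Beale–Kato–Majda type [3]. Its proof borrows a commutator from the theory of vortex patches [4, 5], and uses it with a Hölder exponent that tends to zero as the density grows. The cases $s\ge1/p$ of Theorem 4 use the familiar Burgers mechanism [13, 9].

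### Notation

Fix a smooth, radial, radially nonincreasing $\chi$ that equals $1$ on $|\xi|\le1$ and $0$ on $|\xi|\ge2$. Put $S_j=\chi(2^{-j}D)$ for $j\ge0$, $S_j=0$ for $j<0$, and $\Delta_j=S_j-S_{j-1}$. Then $\|f\|_{B^s_{p,q}}=\|(2^{js}\|\Delta_jf\|_p)_j\|_{\ell^q}$. For pairs we use
$$
c_j(U)=\|\Delta_jn\|_p+2^j\|\Delta_jv\|_p,\qquad \|U\|_{\mathcal B^s_{p,q}}=\|(2^{j(s-1)}c_j(U))_j\|_{\ell^q}.
$$
These norms are lower semicontinuous under convergence of distributions. We use Bernstein's inequalities and the Besov embeddings [2, Chapter 2] without comment.

## 2. Proof of Theorem 1

The only property of $\mathcal K$ used in this section is the multiplier bound
$$
2^j\|\Delta_j\mathcal Kf\|_p\le C\|\Delta_jf\|_p,\qquad 1\le p\le\infty. \tag{1}
$$
Consider Lipschitz pairs $U=(n,v)$ and $\bar U=(\bar n,\bar v)$ related by
$$
\partial_tn+\operatorname{div}(n\bar v)=0,\qquad \partial_tv+(\bar v\cdot\nabla)v=\mathcal K\bar n. \tag{2}
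$$

**Lemma 5.** Let $Z=1+\|n\|_\infty+\|\nabla v\|_\infty+\|\nabla\bar v\|_\infty$. Then
$$
c_j(U(t))\le c_j(U(0))+C\int_0^tZ\sum_{k\ge j-2}2^{j-k}\big(c_k(U)+c_k(\bar U)\big)\,d\tau. \tag{3}
$$
If $\bar U=U$, $1\le q\le\infty$, and the weights $w_j>0$ satisfy $2^{-1/2}\le w_{j+1}/w_j\le b$, then
$$
\|w_jc_j(U(t))\|_{\ell^q}\le\|w_jc_j(U(0))\|_{\ell^q}\exp\Big(C_b\int_0^tZ\,d\tau\Big). \tag{4}
$$

*Proof.* Put $u=S_{j-3}\bar v$. Applying $\Delta_j$ to (2) gives
$$
\begin{aligned}
(\partial_t+u\cdot\nabla)\Delta_jn&=-(\operatorname{div}u)\Delta_jn-\operatorname{div}\big([\Delta_j,u]n\big)-\operatorname{div}\Delta_j\big((\bar v-u)n\big),\\
(\partial_t+u\cdot\nabla)\Delta_jv&=-[\Delta_j,u]\cdot\nabla v-\Delta_j\big((\bar v-u)\cdot\nabla v\big)+\Delta_j\mathcal K\bar n .
\end{aligned}
$$
The commutator $[\Delta_j,u]f$ has spectrum in $|\xi|\le2^{j+2}$. It is unchanged when $f$ is replaced by $\sum_{|k-j|\le2}\Delta_kf$. Writing $\Delta_j$ as a convolution and using the mean value theorem, we get
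$$
\|[\Delta_j,u]f\|_p\le C2^{-j}\|\nabla\bar v\|_\infty\sum_{|k-j|\le2}\|\Delta_kf\|_p .
$$
Also $\|\bar v-u\|_p\le\sum_{k\ge j-2}2^{-k}c_k(\bar U)$. In the terms containing $\bar v-u$, estimate the other factor in $L^\infty$. These bounds, (1), and the $L^p$ estimate for transport by $u$ give (3).

For (4), replace $w_j$ by $\min(w_j,N2^{-j/2})$. These weights obey the same ratio bounds. They make the weighted norm bounded in time, because $c_j(U)$ is uniformly bounded for a Lipschitz pair. For $k\ge j-2$ we have $w_j2^{j-k}\le C_b2^{-|j-k|/2}w_k$. The inequalities of Young and Gronwall give (4) for the truncated weights. Now let $N\to\infty$. ∎

**Lemma 6.** Let $(U_i,\bar U_i)$, $i=1,2$, satisfy (2) on $[0,T]$, with all four pairs bounded by $R$ in $L^\infty\times W^{1,\infty}$. Then
$$
\|(U_1-U_2)(t)\|_W\le C_{R,T}\Big(\|(U_1-U_2)(0)\|_W+\int_0^t\|\bar U_1-\bar U_2\|_W\,d\tau\Big).
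$$

*Proof.* The differences satisfy
$$
\partial_t\delta n+\operatorname{div}(\bar v_1\delta n)=-\operatorname{div}(n_2\,\delta\bar v),\qquad
(\partial_t+\bar v_1\cdot\nabla)\delta v=\mathcal K\delta\bar n-\delta\bar v\cdot\nabla v_2 .
$$
The $L^2$ energy estimate handles $\delta v$, since $\mathcal K$ maps $H^{-1}$ to $L^2$.

For a smooth function $\psi$, let $\psi_\tau$ be its composition with the bi-Lipschitz flow of $\bar v_1$ from time $\tau$ to time $t$. This is a Lipschitz solution of the transport equation, and $\|\psi_\tau\|_{H^1}\le C_{R,T}\|\psi\|_{H^1}$. Using it as a test function gives
$$
\int\delta n(t)\,\psi=\int\delta n(0)\,\psi_0+\int_0^t\!\!\int n_2\,\delta\bar v\cdot\nabla\psi_\tau .
$$
The bound for $\delta n$ follows by duality. ∎

**Existence and uniqueness.** Let $U^{(0)}=0$. Let $U^{(k+1)}$ be the smooth solution of the linear system (2) with $\bar U=U^{(k)}$ and data $S_kU_0$. Put $R=1+\sup_k\|S_kU_0\|_Y\le C(1+\|U_0\|_Y)$.

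Sum (3) over $j$ with $p=\infty$. As long as $\|U^{(k)}\|_Y$ and $\|U^{(k+1)}\|_Y$ are at most $2R$, we obtain $\|U^{(k+1)}(t)\|_Y\le R+CR^2t$. By induction and continuity, all iterates are bounded by $2R$ on $[0,T]$, where $T=c/R$.

Put $d_k(t)=\sup_{[0,t]}\|U^{(k+1)}-U^{(k)}\|_W$. Lemma 6 gives $d_k(t)\le C2^{-k}+C\int_0^td_{k-1}$. Gronwall's inequality, applied to the partial sums, gives $\sum_kd_k(T)<\infty$. So the iterates converge in $C([0,T];W)$ to some $U$ with $\|U(t)\|_Y\le2R$. The velocities converge strongly in $L^2$, while the densities and velocity gradients converge weakly-$*$ in $L^\infty$. Hence $U$ solves (mEP). Uniqueness follows from Lemma 6 and Gronwall's inequality.

**Continuity in time and in the data.** Let $U_0^k\to U_0$ in $\mathcal E$. The solutions are uniformly bounded in $Y$ on a common interval $[0,T_1]$, whose length depends only on a bound for the data in $Y$. By Lemma 6 they converge to $U$ in $C([0,T_1];W)$.

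Since $q<\infty$, there are $j_1<j_2<\cdots$ such that the indices $j\ge j_i$ contribute at most $4^{-i}$ to the $\mathcal B^s_{p,q}$ norm of each datum. Put $\gamma_j=2^i$ for $j_i\le j<j_{i+1}$, and $\gamma_j=1$ for $j<j_1$. Applying (4) with $w_j=\gamma_j2^{j(s-1)}$ yields
$$
\sup_k\sup_{t\le T_1}\big\|(2^{j(s-1)}c_j(U^k(t)))_{j\ge j_i}\big\|_{\ell^q}\le C2^{-i},
$$
and the same holds for $U$. Each single dyadic block is continuous in time and converges uniformly in time. Therefore $U^k\to U$ in $C([0,T_1];\mathcal B^s_{p,q})$. The same argument applies in $Y$. Repeating it finitely many times covers any $[0,T]$ with $T<T^*$, because $U$ is bounded in $Y$ there.

**Continuation.** Suppose $T^*<\infty$ and $\int_0^{T^*}\|\nabla v\|_\infty<\infty$. The continuity equation shows that $n$ is bounded. By (4), $U$ is bounded in $Y$, so it extends past $T^*$. This contradiction completes the proof of Theorem 1. ∎

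**A uniform version.** The operators $\mathcal K_\mu=-\nabla(\mu-\Delta)^{-1}$ satisfy (1) uniformly for $0<\mu\le1$. Indeed, their symbols can be multiplied by $1-\chi(2\xi)$ without changing the values on $\mathbb Z^m$. A solution with $n\equiv0$ solves the system for every $\mu$. Hence, when the limit $U$ has $n\equiv0$, the proof of continuous dependence remains valid if $U^k$ solves the system with force $\mathcal K_{\mu_k}n^k$, for arbitrary $\mu_k\in(0,1]$. We use this in Section 5.

## 3. Proof of Theorem 2

Regard functions as periodic functions on $\mathbb R^m$. In this section $[f]_\alpha$ is the Hölder seminorm and $\|f\|_{C^\alpha}=\|f\|_\infty+[f]_\alpha$. Note that $\|f\|_{C^\alpha}\le3\|f\|_{C^\beta}$ for $\alpha\le\beta$.

Let $G$ be the fundamental solution of $1-\Delta$ on $\mathbb R^m$. It is positive, has integral $1$, and satisfies $|\nabla^lG(y)|\le C|y|^{2-m-l}e^{-|y|/2}$ for $l=1,2,3$ and $y\ne0$. Put $\Gamma=-\nabla^2G$ away from the origin. For Hölder continuous $f$,
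$$
\nabla\mathcal Kf(x)=\frac{f(x)}mI+\mathrm{p.v.}\int_{\mathbb R^m}\Gamma(x-y)f(y)\,dy. \tag{5}
$$
The divergence theorem gives $\sup_{d>0}\big|\int_{|y|>d}\Gamma\big|\le C$.

The next lemma is a version of the Bertozzi–Constantin estimate [4]. The dependence on $\alpha$ is essential for us.

**Lemma 7.** Let $0<\alpha\le\frac12$ and $\Lambda\ge1$. Suppose that $\|n\|_\infty\le\nu$ and $[n]_\alpha\le\nu e^\Lambda$. Let $u\in C^\alpha$ be a vector field with $\operatorname{div}(nu)=0$. Then
$$
\|(u\cdot\nabla)\mathcal Kn\|_{C^\alpha}\le C_m\,\alpha^{-1}\Lambda\,\nu\,\|u\|_{C^\alpha}.
$$

*Proof.* Subtracting $n(x)$ under the integral, we find for all $x$ and all $d>0$
$$
\Big|\int_{|x-y|>d}\Gamma(x-y)n(y)\,dy\Big|\le C\nu+C\nu\int_0^1\min(1,e^\Lambda r^\alpha)\frac{dr}r\le C\alpha^{-1}\Lambda\nu. \tag{6}
$$
With (5), this bounds the supremum norm of $f=(u\cdot\nabla)\mathcal Kn$.

Since $\sum_i\partial_i\mathcal K(nu_i)=\mathcal K\operatorname{div}(nu)=0$, formula (5) also gives
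$$
f(x)=\int\Gamma(x-y)\big(u(x)-u(y)\big)n(y)\,dy .
$$
Let $d=|x-x'|$. The region $|x-y|\le2d$ contributes at most $C\alpha^{-1}\nu[u]_\alpha d^\alpha$ to each of $f(x)$ and $f(x')$. Outside this region, the integrand of $f(x)-f(x')$ is
$$
\Gamma(x-y)\big(u(x)-u(x')\big)n(y)+\big(\Gamma(x-y)-\Gamma(x'-y)\big)\big(u(x')-u(y)\big)n(y).
$$
By (6), the first term contributes at most $C\alpha^{-1}\Lambda\nu[u]_\alpha d^\alpha$. The second contributes at most $C\nu[u]_\alpha\,d\int_{2d}^\infty r^{\alpha-2}dr\le C\nu[u]_\alpha d^\alpha$. ∎

We now prove Theorem 2. Write
$$
\nu(t)=\|n(t)\|_\infty,\qquad \nu^*(t)=\max_{[0,t]}\nu,
$$
and suppose that $T^*<\infty$ and $\int_0^{T^*}\nu<\infty$. We shall show that $n$ and $\nabla v$ are bounded, which contradicts Theorem 1.

By (4) with $p=q=\infty$ and $w_j=2^{j\beta}$, the solution is bounded in $C^\beta\times C^{1,\beta}$ on compact subintervals of $[0,T^*)$. Let $X(t,z)$ be the flow of $v$, and put $F=\nabla_zX$, $J=\det F>0$ and $E=\mathcal Kn$. Then $\ddot X=E\circ X$, and
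$$
\dot F=(\nabla v\circ X)F,\qquad \ddot F=(\nabla E\circ X)F,\qquad n\circ X=n_0/J. \tag{7}
$$
In particular $\int|n|=\int|n_0|$. Hence $\nu\ge\min|n_0|>0$, and also $1/J\le C\nu$. Both $F$ and $\dot F$ are locally bounded in $C^\beta$ and continuous in $C^0$ as functions of time. They are therefore continuous in $C^\alpha$ for $\alpha<\beta$.

**Step 1: the deformation grows more slowly than any power of the density.** We claim that for every $\varepsilon>0$,
$$
\|F(t)\|_\infty+\|\dot F(t)\|_\infty\le C_\varepsilon\,\nu^*(t)^\varepsilon\qquad(0\le t<T^*). \tag{8}
$$

Put $P=F/n_0$. For each $k$, the field $u=(Pe_k)\circ X^{-1}$ satisfies $\operatorname{div}(nu)=0$. Indeed, for smooth periodic $\psi$,
$$
\int_{\mathbb T^m}nu\cdot\nabla\psi\,dx=\int_{\mathbb T^m}\partial_{z_k}(\psi\circ X)\,dz=0 .
$$
Moreover $\ddot Pe_k=((u\cdot\nabla)E)\circ X$ by (7).

Let $L\ge2/\beta$ and set $\alpha=1/L$. Consider a time at which
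$$
\nu\le e^L\qquad\text{and}\qquad\|P\|_{C^\alpha}\le e^L. \tag{9}
$$
With constants depending only on $m$, $\beta$ and $n_0$, we then have
$$
\|F\|_{C^\alpha}\le Ce^L,\qquad\|F^{-1}\|_\infty\le Ce^{mL},\qquad[n_0/J]_\alpha\le Ce^{(m+2)L}.
$$
Because $\alpha L=1$, the numbers $\|F\|_\infty^\alpha$ and $\|F^{-1}\|_\infty^\alpha$ are bounded independently of $L$. So composition with $X$ or $X^{-1}$ changes $C^\alpha$ norms by at most a constant factor. Since $\nu$ is bounded below, it follows that $[n]_\alpha\le\nu e^{CL}$. Lemma 7 with $\Lambda=CL$ gives
$$
\|\ddot P\|_{C^\alpha}\le C_1L^2\nu\,\|P\|_{C^\alpha}, \tag{10}
$$
where $C_1$ is independent of $L$ and of the time.

We may assume $\varepsilon\le1$. Choose $t_0<T^*$ with $\int_{t_0}^{T^*}(1+C_1\nu)\le\varepsilon/2$, and put
$$
\Theta=\|P\|_{C^\alpha}+L^{-1}\|\dot P\|_{C^\alpha}.
$$
We have $\Theta(t_0)\le C_2$ with $C_2$ independent of $L$. As long as (9) holds on $[t_0,t]$, (10) gives
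$$
\Theta(t)\le C_2+L\int_{t_0}^t(1+C_1\nu)\,\Theta\,d\tau,\qquad\text{hence}\qquad\Theta(t)\le C_2e^{\varepsilon L/2}.
$$
Choose $L_0\ge2/\beta$ with $C_2<e^{L_0/2}$. For $L\ge L_0$ the last bound is strictly less than $e^L$. By continuity, it therefore holds whenever $\nu\le e^L$ on $[t_0,t]$.

Given $t\ge t_0$, take $L=\max(L_0,\log\nu^*(t))$. Then
$$
\|F(t)\|_\infty+\|\dot F(t)\|_\infty\le CLe^{\varepsilon L/2}\le C_\varepsilon\nu^*(t)^\varepsilon .
$$
On $[0,t_0]$ the claim is clear. This proves (8).

**Step 2: an inequality for the Jacobian.** By (7),
$$
\ddot J=J\,(\operatorname{div}E)\circ X+D^2\!\det(F)[\dot F,\dot F].
$$
Here $\operatorname{div}E=n-G*n$, so $|\operatorname{div}E|\le2\nu$. The last term is a homogeneous polynomial of degree $m$ in $(F,\dot F)$, and vanishes if $m=1$. Taking $\varepsilon=1/(2m)$ in (8), we obtain
$$
|\ddot J|\le2\nu J+C(\nu^*)^{1/2}. \tag{11}
$$

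**Step 3: $\nu^*$ is integrable.** Fix $t<T^*$ and put $R=\nu^*(t)$. Suppose that $R>2\nu(0)$ and $R>\nu(t)$. Then $|n(t_1,X(t_1,z))|=R$ for some $z$ and some $t_1\in(0,t)$. So $J(\cdot,z)$ has an interior minimum on $[0,t]$:
$$
J(t_1,z)=\delta:=|n_0(z)|/R<\tfrac12,\qquad \dot J(t_1,z)=0 .
$$
Since $J(0,z)=1$, there is a last time $t_2<t_1$ with $J(t_2,z)=2\delta$. On $[t_2,t_1]$ we have $J(\cdot,z)\le2\delta$. On this interval, therefore, $\nu\ge R/2$, and $|\ddot J(\cdot,z)|\le CR^{1/2}$ by (11). Taylor's formula gives $\delta\le CR^{1/2}(t_1-t_2)^2$, so $t_1-t_2\ge cR^{-3/4}$. Consequently
$$
\int_0^{T^*}\nu\ge cR^{1/4}.
$$
This bounds $R$ independently of $t$. We conclude that $\nu^*(t)\le\max(R_0,\nu(t))$ for a constant $R_0$, so $\nu^*$ is integrable.

**Step 4: conclusion.** The coefficients in (11) are now integrable. By Gronwall's inequality, $J$ and $\dot J$ are uniformly bounded. Hence $|\partial_t\log J|\le C/J\le C\nu$, and $J$ is bounded below by a positive constant. By (7), $n$ is bounded. By (8), $F$ and $\dot F$ are bounded, and then so is $F^{-1}$. Therefore $\nabla v\circ X=\dot FF^{-1}$ is bounded. ∎

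**The exponent is optimal.** Take $m=1$, $n_0=1$ and $v_0=-K\sin x$ with $K$ large. This solution extends trivially to any dimension. We have $\ddot J=1-J\,(G*n)\circ X$. Also $0\le G*n\le C$, by conservation of mass and boundedness of the periodic Green function.

From $0<J\le1-Kt\cos z+t^2/2$ we get $T^*\le2/K$ and $J\le4$. Thus $|\ddot J|\le C$, uniformly in $K$. If $J(t,z)\le\frac12$, then $\dot J(\cdot,z)\le-K/4$ at some time. For large $K$ it follows that $\dot J(\cdot,z)\le-1$ at all times, so $J(t,z)\ge T^*-t$. Hence $\nu(t)\le\max\big(2,(T^*-t)^{-1}\big)$, and $\int_0^{T^*}\nu^\theta<\infty$ for every $\theta\in(0,1)$.

**The ion system.** Let $(n,v)$ be a smooth solution on $[0,T)\times\mathbb T^m$, with $T<\infty$ and $n>0$, of the system with force $E=-\nabla\phi$, where $e^\phi-\Delta\phi=n$. *If $\int_0^T\nu<\infty$, then $n$ and $\nabla v$ are bounded.*

Indeed, the maximum principle gives $e^\phi\le\nu$. So $|\operatorname{div}E|\le\nu$ and $\|\nabla\phi\|_\infty\le C\nu$. Write $E=\mathcal Kn+\mathcal Kg$, where $g=\phi-\bar\phi-e^\phi$ and $\bar\phi$ is the mean of $\phi$. Then $\|g\|_\infty\le C\nu$ and $\|\nabla g\|_\infty\le C\nu^2$. Under (9), interpolation gives $\|g\|_{C^\alpha}\le C\nu^{1+\alpha}\le C\nu$. Summing (1) over dyadic blocks gives the Schauder bound $\|\nabla\mathcal Kg\|_{C^\alpha}\le C\alpha^{-1}\|g\|_{C^\alpha}\le CL\nu$. So (10) still holds, and the rest of Steps 1–4 is unchanged.

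## 4. Proof of Theorem 3

Write $Q=(-1,1)^m$. The first lemma says that a velocity field with gradient bounded in $L^r$, $r>1$, cannot survive a nearly unforced compression. The proof uses straight lines rather than the flow of the field, which need not exist.

**Lemma 8.** For $1<r<\infty$ and $K>0$ there is $\delta>0$ with the following property. If $V\in W^{1,1}((0,1)\times Q;\mathbb R^m)$ and $\|\nabla V(\tau)\|_{L^r(Q)}\le K$ for almost every $\tau$, then
$$
\|V(0,y)+y_1e_1\|_{L^1(Q)}+\|\partial_\tau V+(V\cdot\nabla)V\|_{L^1((0,1)\times Q)}\ge\delta .
$$

*Proof.* Suppose that the left side is $\delta_k\to0$ along a sequence $V_k$. Put $R_k=\partial_\tau V_k+(V_k\cdot\nabla)V_k$. Fix $\theta\in(0,\frac12)$. For $0\le\tau\le1-\theta$ and $a=(a_1,a')\in Q$, set
$$
\Phi_\tau(a)=((1-\tau)a_1,a'),\qquad w_k(\tau,a)=V_k(\tau,\Phi_\tau(a))+a_1e_1 .
$$
The change of variables is bi-Lipschitz, so $w_k\in W^{1,1}$. For almost every $a$, the function $w_k(\cdot,a)$ is absolutely continuous and
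$$
\partial_\tau w_k=R_k(\tau,\Phi_\tau(a))-\nabla V_k(\tau,\Phi_\tau(a))\,w_k .
$$
Gronwall's inequality gives $\sup_\tau|w_k(\tau,a)|\le e^{I_k(a)}D_k(a)$, where
$$
I_k(a)=\int_0^{1-\theta}|\nabla V_k(\tau,\Phi_\tau(a))|\,d\tau,\qquad
D_k(a)=|w_k(0,a)|+\int_0^{1-\theta}|R_k(\tau,\Phi_\tau(a))|\,d\tau .
$$
We have $\|I_k\|_{L^r(Q)}\le K\int_0^1(1-\tau)^{-1/r}d\tau$ and $\|D_k\|_{L^1(Q)}\le\delta_k/\theta$. By Chebyshev's inequality, $e^{I_k}D_k\to0$ in measure.

Choose $\tau_k\in(1-2\theta,1-\theta)$ outside the exceptional null sets, and put $g_k=V_k(\tau_k,\Phi_{\tau_k}(\cdot))$. Then $g_k\to-a_1e_1$ in measure, while $\|\partial_1g_k\|_{L^r(Q)}\le(2\theta)^{1-1/r}K$. Therefore
$$
\int_Q|g_k(a_1,a')-g_k(-a_1,a')|\,da\le2\|\partial_1g_k\|_{L^1(Q)}\le CK\theta^{1-1/r}.
$$
Fatou's lemma gives $\int_Q2|a_1|\,da\le CK\theta^{1-1/r}$. This is false for small $\theta$. ∎

### Concentrating perturbations

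Let $s\ge1$, suppose that (C) fails, and write $B=B^s_{p,q}$. Let $q'$ be the conjugate exponent of $q$, and put
$$
\kappa=1+\frac mp-s\ge0,\qquad\omega_N=\big\|(2^{k\kappa})_{0\le k\le N}\big\|_{\ell^{q'}} .
$$
Failure of (C) gives $\omega_N\to\infty$.

**Lemma 9.** (a) There are smooth functions $f_N$, odd in $x_1$, with
$$
\|f_N\|_B\le C,\qquad f_N=-\omega_Nx_1\ \text{ on }2^{-N}Q,\qquad\partial_1f_N\ge-\omega_N\ \text{ on }\mathbb T^m .
$$

(b) Under the hypotheses of Theorem 3, there is $r\in(1,\infty)$ such that, for all $x$, $N$ and $f\in B$,
$$
2^{Nm/r}\|\nabla f\|_{L^r(x+2^{-N}Q)}\le C\omega_N\|f\|_B .
$$
In particular $B\subset W^{1,r}$.

*Proof.* (a) Let $\psi(y)=y_1\prod_i\zeta(y_i)$, where $\zeta\in C_c^\infty(-2,2)$ is even, equal to $1$ on $[-1,1]$, and nonincreasing on $[0,2]$. Then $\partial_1\psi\le1$. Let $\psi_k$ be the periodization of $2^{-k}\psi(2^k\cdot)$. For every integer $l\geq 0$,
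$$
\|\Delta_j\psi_k\|_p\le C_l\,2^{-k(1+m/p)}\min(1,2^{l(k-j)}).
$$
Taking $l\ge s+1$ gives $2^{js}\|\Delta_j\psi_k\|_p\le C2^{-k\kappa}2^{-|j-k|}$.

By duality, choose $b_0,\dots,b_N\ge0$ with $\|(2^{-k\kappa}b_k)\|_{\ell^q}=1$ and $\sum b_k=\omega_N$. Then $f_N=-\sum_kb_k\psi_k$ has the required properties. Its norm is bounded by Young's inequality.

(b) For $B=H^1$, take $r=2$ and note that $\omega_N\ge2^{Nm/2}$. If $s>1$, then $p<\infty$, and we choose $r\in(p,\infty)$ with $m/p-m/r<s-1$. The inequalities of Bernstein and Hölder give
$$
\|\nabla S_Nf\|_\infty\le C\omega_N\|f\|_B,\qquad
\|\nabla(f-S_Nf)\|_r\le C\sum_{j>N}2^{j(\kappa-m/r)}\|f\|_B\le C2^{N(\kappa-m/r)}\|f\|_B .
$$
Since $2^{N\kappa}\le\omega_N$, the claim follows. ∎

### The category argument

For $M\in\mathbb N$, let $\mathcal A_M$ be the set of $v_0\in B$ for which there are $v\in W^{1,1}((0,1/M)\times\mathbb T^m)$ and a force $E$ such that $v(0)=v_0$ and, almost everywhere,
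$$
\partial_tv+(v\cdot\nabla)v=E,\qquad\|v(t)\|_B+\|E(t)\|_B\le M. \tag{12}
$$
If (mEP) has a solution as in Theorem 3, then $E=\mathcal Kn\in L^\infty(0,T;B)$ by (1), and $\partial_tv$ is integrable. So $v_0\in\mathcal A_M$ for some $M$. By Baire's theorem it suffices to show that each $\mathcal A_M$ is nowhere dense. We can then take $\mathcal G=B\setminus\bigcup_M\overline{\mathcal A_M}$.

Fix $M$, a smooth vector field $g$, and $\varepsilon>0$. We show that for large $N$ the field
$$
g_N=g+\varepsilon f_Ne_1
$$
is not in the closure of $\mathcal A_M$. This is enough, because smooth fields are dense in $B$ and $\|g_N-g\|_B\le C\varepsilon$.

Put $\lambda=2^{-N}$ and $h=1/(\varepsilon\omega_N)$. Take $N$ so large that $h<1/M$. Let $v_0\in\mathcal A_M$, with $v$ and $E$ as in (12). The average $\bar E(t,x)$ of $E(t)$ over $x+\lambda Q$ is bounded, measurable in $t$, and Lipschitz in $x$ uniformly in $t$. Hence there is $\xi\in W^{2,\infty}(0,h)$ with
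$$
\ddot\xi=\bar E(t,\xi),\qquad\xi(0)=0,\qquad\dot\xi(0)=g(0).
$$
On $(0,1)\times Q$, define
$$
V(\tau,y)=\frac h\lambda\Big(v\big(h\tau,\xi(h\tau)+\lambda y\big)-\dot\xi(h\tau)\Big).
$$
Then $V\in W^{1,1}$. Lemma 9(b) gives
$$
\|\nabla V(\tau)\|_{L^r(Q)}\le Ch\omega_NM=CM/\varepsilon=:K,
$$
and $K$ does not depend on $N$. By the chain rule,
$$
\partial_\tau V+(V\cdot\nabla)V=\frac{h^2}\lambda\Big(E(h\tau,\xi+\lambda y)-\bar E(h\tau,\xi)\Big).
$$
The right side has mean zero on $Q$. By Poincaré's inequality and Lemma 9(b), its $L^1(Q)$ norm is at most $Ch^2\omega_NM=CMh/\varepsilon$. Finally, Lemma 9(a) gives
$$
\|V(0,y)+y_1e_1\|_{L^1(Q)}\le Ch\|\nabla g\|_\infty+h\lambda^{-m-1}\|v_0-g_N\|_{L^1}.
$$
Lemma 8 now yields
$$
\delta\le Ch\big(M/\varepsilon+\|\nabla g\|_\infty\big)+h\lambda^{-m-1}\|v_0-g_N\|_{L^1},
$$
where $\delta>0$ is independent of $N$ and $v_0$.

Since $h\to0$ as $N\to\infty$, the first term on the right is at most $\delta/2$ for large $N$. For such $N$, every $v_0\in\mathcal A_M$ satisfies $\|v_0-g_N\|_{L^1}\ge\delta\lambda^{m+1}/(2h)$. As $B$ embeds in $L^1$, we conclude that $g_N\notin\overline{\mathcal A_M}$. ∎

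The proof uses no structure of the force. For $v_0\in\mathcal G$, no force bounded in $B$ can keep the velocity bounded in $B$ for a positive time.

## 5. Proof of Theorem 4

If $n_0=0$ and $v_0$ is smooth, put $X_t=\mathrm{id}+tv_0$. Then $(0,v_0\circ X_t^{-1})$ is a smooth solution as long as $X_t$ remains a diffeomorphism. For $v_0=\varepsilon f_Ne_1$, Lemma 9(a) shows that this holds for $t<h=1/(\varepsilon\omega_N)$. Choosing $\varepsilon$ small and then $N$ large makes both $\|v_0\|_B$ and $h$ as small as we like.

**Case 1: $s>1$.** We have $\partial_1v_1=-(h-t)^{-1}$ on $X_t(2^{-N}Q)$, a set whose measure is proportional to $h-t$. So $\|\nabla v(t)\|_r\to\infty$ as $t\uparrow h$, for every $r>1$. By Lemma 9(b), $\|v(t)\|_B\to\infty$.

In the remaining cases we may take $m=1$. For $s\le1$, failure of (C) does not depend on the dimension. One-dimensional solutions extend to $\mathbb T^m$ with norms changed only by a fixed factor.

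**Case 2: $1/p\le s\le1$.** If $s=1$, take $v_0=\varepsilon f_N$ as above. If $s<1$, use the functions $f_N$ constructed for $B^1_{\infty,2}\subset B^s_{p,q}$.

The map $X_h$ is odd and nondecreasing, and $X_h^{-1}(0)=[-d,d]$ for some $d>0$. As $t\uparrow h$, the functions $v(t)$ converge boundedly, outside a countable set, to $u_*=v_0\circ X_h^{-1}$. This limit has one-sided limits $u_*(0\pm)=\mp d/h$.

Let $\varphi$ be the inverse Fourier transform of $\chi-\chi(2\cdot)$, so that $\varphi(0)>0$. As $j\to\infty$,
$$
2^{-j}(\Delta_ju_*)'(0)=\int_{\mathbb R}\varphi'(-z)\,u_*(2^{-j}z)\,dz\longrightarrow-\frac{2d}{h}\varphi(0)\ne0 .
$$
By Bernstein's inequality, $\|\Delta_ju_*\|_\infty\not\to0$. Hence $u_*\notin B^0_{\infty,q}$, and this space contains $B^s_{p,q}$. Lower semicontinuity gives $\|v(t)\|_{B^s_{p,q}}\to\infty$ as $t\uparrow h$.

**Case 3: $s<1/p$.** Here we inflate the density by an expansion. Fix an integer $l>1-s$. Let $\rho_1$ be the $l$-th derivative of a function in $C_c^\infty(-1,1)$, with $\|\rho_1\|_{B^{s-1}_{p,q}}>1/\eta$, and put $\rho_0=2^k\rho_1(2^k\cdot)$. Both are regarded as functions on $(-\pi,\pi)$, extended periodically. We have
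$$
\|\Delta_j\rho_0\|_p\le C2^{k(1-1/p)}\min(1,2^{l(j-k)}),\qquad\text{so}\qquad\|\rho_0\|_{B^{s-1}_{p,q}}\le C2^{k(s-1/p)} .
$$
Fix $k$ so large that this norm is less than $\eta/2$.

Choose a smooth, odd, increasing diffeomorphism $\Phi$ of $\mathbb R$ with $\Phi(y+2\pi)=\Phi(y)+2\pi$ and $\Phi(y)=2^ky$ for $|y|\le2^{-k}$. It pushes the density $\rho_0$ forward to $\rho_1$. Put $u_0=(\Phi-\mathrm{id})/\tau_0$, with $\tau_0$ so large that $\|u_0\|_{B^s_{p,q}}<\eta/2$. The solution $(0,u)$ with data $(0,u_0)$ is smooth on $[0,\tau_0]$, and its flow at time $\tau_0$ is $\Phi$.

Let $L=2^N$ and $A=L^{1-s}$, so that $A\to\infty$ as $N\to\infty$. Let $(\sigma^N,u^N)$ solve the system with $\mathcal K$ replaced by $\mathcal K_{L^{-2}}$ and with data $(\rho_0/A,u_0)$. By the uniform version at the end of Section 2, this solution is smooth on $[0,\tau_0]$ for large $N$, and $u^N\to u$ in $C([0,\tau_0];C^1)$. The flows therefore converge uniformly. Since $A\sigma^N(\tau_0)$ is the push-forward of $\rho_0$ by the flow of $u^N$, it converges to $\rho_1$ in distributions. Thus $\|A\sigma^N(\tau_0)\|_{B^{s-1}_{p,q}}>1/\eta$ for large $N$.

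A direct computation shows that
$$
n(t,x)=A^2\sigma^N(At,Lx),\qquad v(t,x)=AL^{-1}u^N(At,Lx)
$$
solves (mEP). For $f$ of mean zero, the dilation $f\mapsto f(L\cdot)$ shifts the dyadic blocks by $N$. Hence $\|f(L\cdot)\|_{B^a_{p,q}}=L^a\|f\|_{B^a_{p,q}}$ for every real $a$. The functions $\rho_0$, $u_0$ and $\sigma^N(\tau_0)$ have mean zero, and $AL^{s-1}=1$. Therefore
$$
\|U(0)\|_{\mathcal B^s_{p,q}}<\eta,\qquad\|U(\tau_0/A)\|_{\mathcal B^s_{p,q}}>1/\eta ,
$$
and $\tau_0/A<\eta$ for large $N$. ∎
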